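\documentclass{epl}
\usepackage{amsmath,amssymb}

\title{Limit law and maximal duration of biased diffusion on small-world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Maximal duration of biased diffusion}
\institute{}

\pacs{89.75.Hc}{Networks and genealogical trees}
\pacs{05.40.Fb}{Random walks and Levy flights}
\pacs{89.75.Da}{Systems obeying scaling laws}

\begin{document}

\maketitle

\begin{abstract}
We study analytically a strongly biased random walk on a chain of $N$ sites with a density $p$ of frozen, directed shortcuts. Simulations have shown that its typical duration $T$ peaks at a density fitted by $N^{-0.57}$. We derive the exact distribution of durations for $pN\to\infty$, its tail exponent at every $p$, and the leading finite-size correction to $T$. Outside the window where $pN$ stays bounded, the peak lies at $p\simeq1.3\,N^{-1/2}$ and has height $T\simeq\pi^2N/8$. The power-law tail is due to regions of low flux in front of the exit. Short cycles contribute only at order $1/(pN)$.
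\end{abstract}

Transport in natural and artificial systems often takes place on networks that combine local order with a few long connections. Small-world networks \cite{WS} are the simplest model of this architecture. When their shortcuts are directed, more disorder need not mean faster transport. Zanette \cite{Z} simulated a biased walker on such a substrate, a random version of the game of snakes and ladders, and found that the time needed to cross it peaks at an intermediate density of shortcuts. That density was fitted by $N^{-\gamma}$ with $\gamma=0.57\pm0.02$. The data could not decide whether the peak saturates near $1.2N$. To our knowledge, these observations have not been derived. The closest theory concerns the directed configuration model with bounded degrees. There, stationary weights obey a distributional fixed-point equation \cite{BCS}, thin in-neighborhoods give them a power-law lower tail \cite{CP}, and hitting times are controlled through the first-visit lemma of Cooper and Frieze \cite{CQ,MQS}. Those results are of leading order and do not cover the present network. The position of the peak depends on the next order in the system size. In this letter we obtain both orders and show that $\gamma=1/2$.

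Take sites $i=1,\dots,N$. Independently, with probability $p$, each site is the {\it origin} of a shortcut whose {\it target} $\sigma(i)$ is a uniformly chosen site. Otherwise we set $\sigma(i)=i$. In one step, a walker at $y$ jumps to $y+k$ with probability $2^{-k}$ ($k\ge1$) and is then carried to $\sigma(y+k)$. It starts at site 1, and the duration $t$ is the number of steps until it jumps beyond $N$. The typical duration is $T=\langle t^{1/2}\rangle^2$, where the average is over walks and networks. These are the parameters simulated in ref.~\cite{Z}. We write $\lambda=pN$ for the mean number of shortcuts.

Our first result is the distribution of durations. As $\lambda\to\infty$, uniformly in $0<p\le1$,
\begin{equation}\label{law}
{\rm Prob}(t>uN/2)-L(u)\to0,\qquad
\frac{L(u/2)}{L(u)}=1+\frac{e^{p[1-L(u/2)]}-1}{p},
\end{equation}
where the solution is fixed by $L(u)=1-u+O(u^2)$. The limiting density lies between two multiples of $u^{-1-\kappa}$ for large $u$, with
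\begin{equation}\label{kappa}
\kappa=\log_2[1+(e^p-1)/p].
\end{equation}
The tail slope thus goes from $-2$ at small $p$ to $-2.44$ at $p=1$. The measured values were $-2$ and about $-2.6$ \cite{Z}. In the whole range $N^{-1}\ll p\ll1$, the law reduces to $L_0(u)=1/(1+u)$.

Our second result concerns the typical duration. For every $\epsilon>0$,
\begin{equation}\label{F1}
T/N=F_1(p)+O(\lambda^{-1+\epsilon}),\qquad
F_1(p)=\frac18\left[\int_0^\infty u^{-1/2}L(u)\,{\rm d}u\right]^2,
\end{equation}
and $F_1$ decreases strictly from $F_1(0^+)=\pi^2/8=1.2337\ldots$ Since $T/N\to1/2$ at $p=0$, this establishes the non-monotonicity. When $p\to0$ and $pN\to\infty$ at arbitrary rates,
\begin{equation}\label{main}
\frac TN=\frac{\pi^2}{8}\left[1-2ap-\frac{2b}{pN}+o\left(p+\frac1{pN}\right)\right],
\end{equation}
with $a\approx0.384$ and $b\approx0.64$ given by eqs.~(\ref{a}) and (\ref{b}) below. Consequently, there is a constant $\lambda_0$ such that the maximum of $T$ over $\lambda_0/N\le p\le1$ satisfies
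\begin{equation}\label{pmax}
p_{\max}\simeq\sqrt{\frac{b}{aN}}\approx\frac{1.3}{\sqrt N},\qquad
\frac{T_{\max}}N=\frac{\pi^2}8\left[1-\frac{4\sqrt{ab}+o(1)}{\sqrt N}\right].
\end{equation}

To derive these results, we first bound the effect of exceptional networks and show that the walk mixes quickly. We then express $t$ through the stationary flux at the exit, and compute the law of that flux to order $1/\lambda$. Throughout, $C$ and $c$ are positive constants, $\epsilon$ is small and fixed, and $X\lesssim Y$ means $X\le\lambda^{C\epsilon}Y$ for large $\lambda$. An event is {\it negligible} if its probability is smaller than any power of $1/\lambda$.

We begin with the exceptional networks. The $M$ origins cut the chain into {\it segments}. From each segment but the last, the walker follows one of two equally likely {\it edges}, to the next segment or to the one containing the target. We call each passage through a segment a {\it leg}. Search the segments backwards from the last one, generation by generation. Let $z$ be the size of the current generation and $n-z$ the number of segments not yet reached. Given the history of the search, the unreached segments are arranged uniformly in $z$ queues behind the current ones. The $n$ lengths form a uniform composition of their sum, and the targets of the unreached segments are independent and uniform on these $n$ segments. This description passes to the next generation. Indeed, the old queues are concatenations of the new ones, the number of concatenations does not depend on their contents, and the probability of the step involves the remaining lengths only through their sum.

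The next generation has size $z'=h+h'$. Here $h$ is the number of non-empty queues. It is hypergeometric with mean $z(n-z)/(n-1)$, and any $l$ given queues are all empty with probability at most $(z/n)^l$. The number $h'$ is binomial with $n-z-h$ trials. Its success probability is the fraction $f$ of the length that lies in the current generation, with $\langle f\rangle=z/n$ and $\langle f^2\rangle\le z(z+1)/n^2$.

If $z\le\vartheta n$ with $\vartheta$ small, then $\langle h'\rangle\ge(1-2\vartheta)z$ and $\langle h'^2\rangle\le3z^2$. The Paley--Zygmund inequality gives ${\rm Prob}(h'\ge z/100)\ge0.325$. Now $(z/z')^r\le(z/h)^r(1+h'/z)^{-r}$, and the first factor tends to 1 in mean as $\vartheta\to0$, uniformly in $z$. Choosing $r$ large and then $\vartheta$ small, we get
\begin{equation}\label{thin}
\langle(z/z')^r\rangle\le0.68 .
\end{equation}
If $z>\vartheta n$, the new value of $n$ is $n'\le(1-\vartheta)n$, and the exponential lower tail of $h$ gives $\langle(n'/z')^r\rangle\le C$. For $r'$ large, the quantity $(n/z)^rn^{r'}$, set to zero when the search ends, therefore contracts in mean by a factor $0.68$ in both cases. The depth $D$ of the search thus obeys ${\rm Prob}(D\ge k)\le(M+1)^C0.68^k$. From any site, the mean number of legs before exit is at most $(D+1)2^D$. Since $0.68\times2^{0.55}<1$, both the number of legs and $t/N$ have a moment of order $0.55$ bounded by $C(1+\lambda)^C$. By H\"older's inequality, negligible events can be discarded from all moments of order up to $\beta=0.53$.

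This bound also disposes of very small $p$. Consider a walker moving at unit speed along $[0,1]$, with a Poisson number of uniform shortcuts of mean $\lambda$, each taken with probability $1/2$. Except with probability $O((1+\lambda)^2/N)$, it can be coupled to the lattice walker so that both perform the same legs. The duration of each leg, in units of $N/2$, then differs by $O(N^{-1/2})$ in mean. Hence $T/N=F_2(\lambda)+O((1+\lambda)^CN^{-c})$, which is the low-disorder scaling observed in ref.~\cite{Z}. Any $N$ above a large fixed power of $\lambda$ can be replaced by that power at a cost $O(\lambda^{-2})$, so from now on $N\le\lambda^C$.

We next close the chain into a ring and let the steps occur at the times of a Poisson clock of unit rate. A site is {\it visited} when a jump lands on it or passes over it, so that $t$ is the time of the first visit to site 1. Let $P$ be the transition matrix, $\mu$ its stationary law, and $g(y,x)$ the mean number of visits to $x$ in one jump from $y$. The {\it flux} $\phi_x=(N/2)\sum_y\mu(y)g(y,x)$ has spatial average 1.

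Outside a negligible event we have $\lambda/2<M<2\lambda$, and the usual bounds for geometric spacings hold. The segment lengths $\ell$ satisfy $\max\ell\le p^{-1}\ln^2\lambda$ and $\sum\ell^2\le CN^2/M$, any fixed fraction of the segments contains a fixed fraction of the sites, and each segment receives $\lesssim1$ shortcuts. Given the lengths, the cyclic order is uniform.

Following ref.~\cite{BCS}, run a fixed number $r$ of walkers from a segment $y$, for $\ln^2\lambda$ legs each, and reveal each edge when it is first used. A new edge is a {\it coincidence} if it leads to a prescribed segment $x$ or to one already seen. This has probability $\lesssim1/\lambda$. With fewer than $r$ coincidences, at most $2r$ segments have both edges revealed. A walker then finds a new edge within $2r+1$ legs with probability at least $2^{-2r-1}$, so the event that it never finds one is negligible. If it ends at $x$, its last new edge is a coincidence. All $r$ walkers therefore end at $x$ with probability $\lesssim\lambda^{-r}$. By Markov's inequality with $r$ arbitrary, outside a negligible event every transition probability over $\ln^2\lambda$ or more legs is $\lesssim1/\lambda$. For a uniformly chosen initial segment, the same argument works for any number of legs.

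It follows that, from any $y$, there are $\gtrsim\lambda$ segments reached with probability at least $1/(2M)$. This set expands. Let $\mathcal A$ consist of $k$ segments, with $\lambda^{1/2}\le k\le(1-\theta')M$ for a small fixed $\theta'$, and let $\mathcal B$ be $\mathcal A$ together with its successors. If $|\mathcal B|\le(1+c)k$, then $\mathcal A$ has at most $ck$ runs of consecutive segments. There are $\exp[O(ck\ln(eM/ck))]$ such pairs of sets. By the bounds on the lengths, all targets of $\mathcal A$ fall in $\mathcal B$ with probability at most $\exp[-c'k\ln(eM/k)]$, where $c'$ is independent of $c$. For small $c$, the existence of such a pair is negligible. After $C\epsilon\ln\lambda$ further legs, each costing a factor $1/2$, only $\theta'M$ segments are left out. Hence, for any small fixed $\theta$ and any starting point, all but a fraction $\theta$ of the sites are landed on with probability $\gtrsim1/\lambda$ within $2\ln^2\lambda$ legs.

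Put $\eta_0=p\lambda^{-\epsilon}$ and $K=\eta_0(\eta_0+1-P)^{-1}$. The last statement has three consequences. Any two rows of $K$ have overlap $\gtrsim1$, so $K^l$ converges to the stationary projector $\Pi$, with an error smaller than any power of $1/\lambda$ beyond some $l_0\lesssim1$. By stationarity, $\phi_x\gtrsim1$ on all but a fraction $2\theta$ of the sites. Also, a segment of typical length is crossed with probability $\gtrsim1$ every $2\ln^2\lambda$ legs, so the number of legs in a time $1/p$ has an exponential tail of scale $\lesssim1$.

Define $G=\eta_0^{-1}\sum_{l=1}^{l_0}K^lg$. This is the mean number of visits before an independent random time $\nu$ of mean $l_0/\eta_0\lesssim1/p$. Each leg visits a site at most once, so the bounds on transition probabilities give
\begin{equation}\label{G}
G\lesssim1,\quad\phi\lesssim1,\quad
\frac1N\sum_xG(y,x)\lesssim\frac1\lambda,\quad
\frac1N\sum_y[G(y,x)+G(\sigma(y),x)]\lesssim\frac1\lambda .
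\end{equation}

We also need returns to be rare even when the flux is small. With $\Gamma_1=G(1,1)+G(\sigma(1),1)+1/\lambda$, we claim that
\begin{equation}\label{neg}
\langle\phi_1^{-\beta}\,\Gamma_1\rangle\lesssim1/\lambda .
\end{equation}
As in ref.~\cite{CP}, stop the backward search at the first generation $k_*$ with $z\ge\ln^2\lambda$. By eq.~(\ref{thin}), ${\rm Prob}(k_*>k)\lesssim0.68^k$ up to a negligible event. Join the $z$ queues in random cyclic order and redraw the targets of the $z$ current segments. The result is a ring of the kind just studied, in which these segments form a uniform random subset. Outside a negligible event, every starting point then reaches one of them with probability $\gtrsim1/\lambda$ in $\lesssim1$ legs. From there the walker exits with probability at least $2^{-k_*}$. Since the mean time between visits is $N/(2\phi_1)$, we obtain $\phi_1\gtrsim2^{-k_*}$, and so $\langle\phi_1^{-\beta}\rangle\lesssim1$.

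The first segment remains at the far end of a queue until some queue is empty. This happens with probability $\lesssim1/\lambda$ per generation, and eq.~(\ref{thin}) still applies afterwards. Otherwise a return to site 1 requires a new edge into one of the $z$ segments, again with probability $\lesssim1/\lambda$. Finally, $\sigma(1)$ is either 1 or a uniform site independent of the search. This proves eq.~(\ref{neg}).

We can now relate $t$ to the flux, refining the first-visit lemma. Let $Y_y=[(\eta+1-P)^{-1}g](y,1)$ and $s=N\eta/2$. For $\eta\le\eta_0$, the resolvent identity gives
\[
Y_y=\frac{\phi_1}s+\frac1{\eta_0}\sum_{l\ge1}\left(1-\frac\eta{\eta_0}\right)^{l-1}[(K^l-\Pi)g](y,1),
\]
while $Y_y\le G(y,1)$ for $\eta>\eta_0$. In both cases,
\[
|Y_1-\phi_1/s-\zeta|\lesssim\min(1,s/\lambda)\,\Gamma_1,\qquad
\zeta=G(1,1)-\sum_y\mu(y)G(y,1).
\]
Let $\psi$ be the mean of $e^{-\eta t}$ on a given network. Decomposing at the first visit gives $Y_1=\psi(1+Y_1+\Delta)$, with $\Delta=(\eta Y_1+Y_{\sigma(1)}-Y_1)/2$. Thus $1-\psi=(1+\psi\Delta)/(1+Y_1)$. We always have $|\psi\Delta|\lesssim\Gamma_1$, and $|\psi\Delta|\lesssim p\Gamma_1$ if $\eta\le\eta_0$ and $\sigma(1)=1$. In particular $\langle\psi\rangle-\langle\phi_1/(\phi_1+s)\rangle\to0$, so $2t/N$ is asymptotically exponential with rate $\phi_1$. Integrating $1-\psi$ against $s^{-3/2}/(2\sqrt\pi)$ and using eq.~(\ref{neg}), we find
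\begin{equation}\label{time}
\left|\langle(2t/N)^{1/2}\rangle-\frac{\sqrt\pi}2\left\langle[\phi_1(1+\zeta)]^{-1/2}\right\rangle\right|
\lesssim\lambda^{-3/2}+\frac p\lambda .
\end{equation}
Removing the Poisson clock changes $\langle t^{1/2}\rangle$ by $O(\langle t^{-1/2}\rangle)\lesssim N^{-1/2}+1/\lambda$, which is within this error.

The law of the flux follows from a cavity argument. When $\sigma^\circ$ is changed into $\sigma$, the stationarity equations give the standard perturbation formula \cite{Sch}
\begin{equation}\label{pert}
\phi_x=\phi_x^\circ+\frac12\sum_i\phi_i\,[G^\circ(\sigma(i),x)-G^\circ(\sigma^\circ(i),x)],
\end{equation}
where each bracket is exact up to the mixing error. Let $\xi=1$ if site $N$ is an origin and $\xi=0$ otherwise, and let $i_1,i_2,\dots$ be the origins of the shortcuts ending at $N$. Up to events of probability $O(p/N)$, these are independent uniform sites, Poisson in number with mean $p$. Delete site $N$ and redraw the $\sigma(i_l)$, conditioned to avoid it. This gives a ring of the same model, marked by a prime, with $N-1$ sites and density $p[1+O(1/N)]$. It is independent of $\xi$ and the $i_l$. Reinserting $N$ without shortcuts gives the fluxes $\phi^\circ_x=N\phi'_x/(N-1+\phi'_1)$ and $\phi_N^\circ=\phi_1^\circ$. We compare the exact flux at the exit with its cavity value $X$:
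\[
\phi_1=(1-\xi/2)\phi_N+\tfrac12\sum_l\phi_{i_l},\qquad
X=(1-\xi/2)\phi'_1+\tfrac12\sum_l\phi'_{i_l}.
\]
Let $m(u)=N^{-1}\sum_xe^{-u\phi_x}$. Averaging $e^{-uX}$ over $\xi$, the $i_l$ and the rotations of the primed ring gives $\mathcal Tm'(u)$, where
\[
\mathcal Tm(u)=[(1-p)m(u)+p\,m(u/2)]\,e^{-p[1-m(u/2)]}.
\]
A change $\delta$ in $m$ changes $\mathcal Tm(u)$ by at most $(1-p)|\delta(u)|+2p|\delta(u/2)|$. So $\mathcal T$ contracts by a factor $1-cp$ in the norms $\sup|\delta|/u^2$ and $\sup|\delta|/u^{3/2}$. Its unique fixed point among Laplace transforms of laws with mean 1 and finite variance is the function $L$ of eq.~(\ref{law}).

Some shortcut touches $N$ with probability at most $2p$. In that case, every flux in the sum of eq.~(\ref{pert}) is at most $2\phi_1$. Hence $|\phi_1-X|\lesssim\Gamma\phi_1$, where $\Gamma\lesssim1$ is $1/\lambda$ plus the sum of the entries of $G^\circ$ involved. In particular $\phi_1\gtrsim X$. The entries that describe a return to the same site are controlled by eq.~(\ref{neg}). The others contain a uniform site and are controlled by eq.~(\ref{G}). If no shortcut touches $N$, the relative error is $\lesssim1/N$. Therefore
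\begin{equation}\label{err}
\langle|e^{-u\phi_1}-e^{-uX}|\rangle\lesssim\frac p\lambda\,u^{-\beta},\qquad
|\langle e^{-u\phi_1}-e^{-uX}\rangle|\lesssim\frac p\lambda\,u^2 ,
\end{equation}
where the second bound uses $\langle\phi_1\rangle=\langle X\rangle=1$.

We iterate this step $p^{-1}\ln^2\lambda$ times, which erases the initial condition. The density drifts by $\lesssim p/\lambda$ meanwhile, and the resulting error is smaller than eq.~(\ref{err}) by a factor $p$. For $\delta=m-L$ the outcome is
\begin{equation}\label{delta}
|\langle\delta(u)\rangle|+\langle\delta(u)^2\rangle\lesssim\lambda^{-1}\min(u^2,u^{-\beta}).
\end{equation}
For $u\lesssim1$, note from eqs.~(\ref{G}) and (\ref{pert}) that redrawing one $\sigma(i)$ changes $m(u)$ by $\lesssim u^2/\lambda$, and does so with probability at most $2p$. The Efron--Stein inequality \cite{ES} bounds a variance by half the sum of the mean squared changes. Applied to $m-\langle m\rangle$ and to its square, it gives second and fourth central moments $\lesssim u^4/\lambda$ and $\lesssim u^8/\lambda^2$. The contraction and eq.~(\ref{err}) then bound the mean.

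For $u\ge\lambda^{C\epsilon}$ we have $L(u/2)=o(1)$ and $m(u/2)\le3\theta$. The linear part of $\mathcal T$ is then $e^{-p}[(1-p)\delta(u)+p\delta(u/2)]$, up to coefficients $o(p)$, and it contracts by $1-cp$ with the weight $u^\beta$. By rotational symmetry,
\[
\langle\delta^2\rangle=\langle(e^{-u\phi_1}-L)\delta'\rangle+\langle e^{-u\phi_1}(m-m')\rangle-L\langle m-m'\rangle .
\]
The middle term is $\lesssim pu^{-\beta}/\lambda$, because $|m-m^\circ|\lesssim u\phi_1/\lambda$ and $|m^\circ-m'|\lesssim1/N$. In the other two we use eq.~(\ref{err}). Let $E_1$ and $E_2$ be the suprema of $u^\beta|\langle\delta\rangle|$ and $u^\beta\langle\delta^2\rangle$ over this range. For small $\theta$, and up to terms $\lesssim p/\lambda$,
\[
E_1\le(1-cp)E_1'+CpE_2',\qquad E_2\le(1-cp)E_2'+o(p)E_1' .
\]
This completes the proof of eq.~(\ref{delta}). Since $\phi^{-1/2}=\pi^{-1/2}\int_0^\infty u^{-1/2}e^{-u\phi}{\rm d}u$, eqs.~(\ref{law}) and (\ref{F1}) follow.

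The properties of $L$ are best seen in terms of $R=1/L-1$, which obeys
\[
R(u)=2R(u/2)+[1+R(u/2)]\,\frac{e^{py}-1-py}p,\qquad y=\frac{R(u/2)}{1+R(u/2)} .
\]
For $p\to0$ the solution is $R=u$, so the flux is exponentially distributed. This is the classical limit law of a branching process with geometric offspring \cite{H}. The right-hand side increases with $R(u/2)$ and with $p$. Iterating from small $u$ shows that $R\ge u$ and that $F_1$ decreases strictly. As $u\to\infty$ we have $L(u/2)/L(u)=2^\kappa+O(1/u)$, which together with the convexity of $L$ gives eq.~(\ref{kappa}). To first order in $p$, $R-u=(p/4)\sum_{k\ge1}u^2/(2^k+u)$. Moreover, $R(u)\ge2R(u/2)$ implies $(R-u)/(1+R)\le Cp\ln(2+u)$. Dominated convergence then gives $F_1=(\pi^2/8)[1-2ap+o(p)]$, with
\begin{equation}\label{a}
a=\frac1{4\pi}\sum_{k\ge1}\int_0^\infty\frac{u^{3/2}\,{\rm d}u}{(1+u)^2(2^k+u)}
=\frac18\sum_{k\ge1}\frac{1+2^{1+k/2}}{(1+2^{k/2})^2}\approx0.384 .
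\end{equation}

It remains to find the term of order $1/\lambda$. For $p>\lambda^{-1/2}$, eq.~(\ref{F1}) already implies eq.~(\ref{main}), so we take $p\le\lambda^{-1/2}$. By eqs.~(\ref{neg}) and (\ref{delta}), Laplace variables above $\lambda^{\sqrt\epsilon}$ contribute $o(1/\lambda)$. Below that value, the estimates that follow gain a fixed power of $\lambda$ and lose only powers of $u$ and $\lambda^\epsilon$. In the $1/\lambda$ terms we may therefore replace $L$ by $L_0$, and treat origins and targets as Poisson points of unit density, with lengths in units of $1/p$. As in disordered spin systems on random graphs \cite{Fer}, the correction will be a sum over open and closed chains.

Counting coincidences as before shows that $\langle G(y,x)\rangle\lesssim1/\lambda$, unless $x$ lies ahead of $y$ at a positive distance $\lesssim1/p$. For independent uniform sites $i$ and $j$, a product of two different entries among $G(i,i)$, $G(i,j)$, $G(j,i)$ and $G(j,j)$ needs two coincidences and has mean $\lesssim\lambda^{-2}$. It thus suffices to evaluate $\langle H(\phi_y,\phi_x,G(y,x))\rangle$ for a single entry, where $H$ is smooth and vanishes at $G=0$.

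Write $H=G\cdot(H/G)$. The factor $G$ turns the average over $x$ into a sum along the {\it trail} of one walker that starts at $y$ and stops at time $\nu$. The trail has $\lesssim1$ legs and, except with probability $\lesssim1/\lambda$, no coincidence. If it meets $k$ origins before $x$, then $G(y,x)$ equals $w=2^{-k}$ up to an error of mean $\lesssim1/\lambda$. Also $\phi_x=w\phi_y+I$, where $I$ sums the fluxes that join the trail, each halved at every later origin. These fluxes come from $\lesssim1$ uniformly placed sites: the origins of the shortcuts that end on the trail, and the line behind each target used. Redrawing the shortcuts with an end on the trail gives a network independent of these sites. By eq.~(\ref{pert}), it changes their fluxes, and $\phi_y$, by $\lesssim1/\lambda$ in mean. Our functions $H$ are exponential in the fluxes, so the average over the sites produces factors of $m$ and its derivatives. By eq.~(\ref{delta}), extended to derivatives by finite differences, the fluxes can be replaced by independent exponential variables of mean 1. The total error in $\langle H\rangle$ is $O(\lambda^{-1-c})$.

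The trail weights are now explicit. The probability $w$ of the walker's choices cancels the factor $1/G$. A stretch followed by $l$ origins contributes
\[
\int_0^\infty e^{-\ell}e^{-\ell[1-L_0(u_l/2)]}{\rm d}\ell=\frac{1+u_l/2}{1+u_l},\qquad u_l=2^{-l}u,
\]
to the transform of $I$. For $l<k$, the stretch begins with a passed origin or a used shortcut, which gives a further factor $1+L_0(u_l)$. The products telescope. In units of $1/\lambda$, open and closed trails with $k$ origins have the transforms
\begin{equation}\label{UV}
U_k(u)=2^k\,\frac{(1+uw)(1+uw/2)}{(1+u)^2},\qquad
V_k(u)=(2^k-1)\,\frac{1+uw/2}{(1+u)^2}.
\end{equation}
For closed trails ($y=x$) we factor out the probability of a first return instead of $G$. Such a trail must use a shortcut, and its last target is uniform. So $V_k$ is $U_k$ minus the weight $(1+uw/2)/(1+u)$ of the trail without shortcuts. On a closed trail, $G(x,x)=w/(1-w)$ and $\phi_x=I/(1-w)$. On an open one, $e^{-u\phi_x-v\phi_y}$ has weight $\rho_k(u,v)=U_k(u)/(1+v+uw)$. In each sum below, trails of the same shape appear in pairs whose terms of first order in $w$ cancel, and the unpaired trails without shortcuts contribute $O(w)$. The sums therefore converge geometrically, and the cutoff $\nu$ can be dropped.

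To relative order $p$, at most one shortcut $i\to j$ touches the new site, and $\sigma^\circ(i)=i$. Let $A$ and $B$ be the fluxes at $i$ and $j$ after it is added. Then $\phi_1=A/2$ if $i=N$ and $\phi_1=B+A/2$ if $j=N$, each case having probability $p$. Equation~(\ref{pert}) reads
\[
A=\phi_i^\circ+\tfrac12A\,[G^\circ(j,i)-G^\circ(i,i)],\qquad
B=\phi_j^\circ+\tfrac12A\,[G^\circ(j,j)-G^\circ(i,j)].
\]
The same formula used in reverse gives $A\lesssim\phi_i^\circ$, so the denominator of the solution is $\gtrsim1$ and can be smoothly cut off. The four entries change $\langle e^{-uB-vA}\rangle$ by $\Theta(u,v)/\lambda$, where
\begin{align}
\Theta(u,v)=\sum_{k\ge0}\Big\{&\rho_k\big(\tfrac v{1-w/2},u\big)-\rho_k(v,u)
+L_0(u)\big[V_k\big(\tfrac v{1-w/2}\big)-V_k\big(\tfrac v{1-w}\big)\big]\nonumber\\
&+\rho_k\big(u,v-\tfrac{uw}2\big)-\rho_k(u,v)
+V_k\big(\tfrac u{1-w}\big)\big[L_0\big(v+\tfrac{uw}{2-2w}\big)-L_0(v)\big]\Big\}\label{Theta}
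\end{align}
and $V_0=0$. The normalization factor in $\phi^\circ$ adds $N^{-1}u(1-u)/(1+u)^3$ to $\langle e^{-u\phi_1}\rangle$. To leading order, the recursion for the mean is thus
\[
\langle\delta\rangle=(1+p\mathcal L)\langle\delta'\rangle+\frac p\lambda\,[S(u)+\Lambda(u,u/2)].
\]
Here $\Lambda(u,v)$ is the limit of $\lambda\langle\delta(u)\delta(v)\rangle$, and
\begin{align}
S(u)&=\Theta(0,u/2)+\Theta(u,u/2)+u(1-u)/(1+u)^3,\label{S}\\
\mathcal L\delta(u)&=[1+L_0(u)]\,\delta(u/2)-[2-L_0(u/2)]\,\delta(u).\nonumber
\end{align}
The neglected terms vanish quadratically at $u=0$, so they stay small under the contraction in the norm $\sup|\delta|/u^{3/2}$. Iteration shows that $\mathcal G=-\mathcal L^{-1}$ acts as $\mathcal Gh(u)=\sum_{k\ge0}U_k(u)h(2^{-k}u)$. Hence $\lambda\langle\delta\rangle\to\mathcal G[S(u)+\Lambda(u,u/2)]$.

The covariance follows from the same step, starting from $\langle\delta(u)\delta(v)\rangle=\langle(e^{-u\phi_1}-L(u))\,\delta(v)\rangle$. The terms cubic in $\delta'$ are $\lesssim p\lambda^{-3/2}$ by the fourth-moment bound. So is $\langle(e^{-u\phi_1}-e^{-uX})\delta'(v)\rangle$, by the Cauchy--Schwarz inequality, because the average of $\Gamma$ over the attachment of the new site has mean square $\lesssim\lambda^{-2}$. This leaves
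\[
-\mathcal L_u\Lambda(u,v)=\lim N\left\langle[e^{-u\phi_1}-L(u)]\,[m(v)-m'(v)]\right\rangle,
\]
where the subscript names the variable acted on. Let a bar denote the average over independent exponential variables $A$, $B$ and $W$ of mean 1, and put
\[
\Phi_v=e^{-vA/2}-e^{-vA}+e^{-v(B+A/2)}-e^{-vB},\qquad\overline{\Phi_v}=0 .
\]
A new shortcut lowers the flux along the trails leaving $i$ and raises it along those leaving $j$. Given $A$ and $B$, it changes $m(v)$ on average by $\mathcal G_v\Phi_v/\lambda$. A site without shortcuts, inserted where the flux is $W$, changes $m(v)$ by $\chi_v/N$, with $\chi_v=e^{-vW}-L_0(v)+(1-W)v\,\partial_vL_0$. Since $\mathcal L$ annihilates $v\,\partial_vL_0$, we find that $\mathcal L_v\chi_v$ is the sum of the conditional means of $\Phi_v$ given $A=W$ and given $B=W$. The three contributions therefore add up to $\mathcal G_v\overline{\Phi_u\Phi_v}$. We obtain $\Lambda=\mathcal G_u\mathcal G_v\overline{\Phi_u\Phi_v}$, where
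\begin{align}
\overline{\Phi_u\Phi_v}={}&\frac{u^2v^2}{(1+u)(1+v)(1+u+v)(2+u+v)}\nonumber\\
&\times\left[\frac{4+u+v}{(2+u)(2+v)}+\frac{4+3u+3v}{(2+2u+v)(2+u+2v)}\right].\label{Phi}
\end{align}

Finally, the factor $(1+\zeta)^{-1/2}$ in eq.~(\ref{time}) gives a relative correction $d/\lambda$. Its part $G(1,1)$ is a sum over closed trails, and its part $\sum_y\mu(y)G(y,1)$ is a sum over open trails weighted by $\phi_y$. Explicitly,
\begin{align*}
d&=\frac1\pi\sum_{k\ge0}\int_0^\infty\left[(1-w-\sqrt{1-w})\,V_k(u)+\frac{w\,U_k(u)}{2(1+uw)^2}\right]\frac{{\rm d}u}{\sqrt u}\\
&=\frac14\sum_{k\ge0}\left[(2^k-1)(2+w)(1-w-\sqrt{1-w})+1-\frac w{2(1+\sqrt w)^2}\right].
\end{align*}
The terms are $0.219$, $0.099$, $0.040$, $0.017$, $0.007,\dots$, and $d\approx0.39$. Collecting all contributions gives eq.~(\ref{main}), with
\begin{equation}\label{b}
b=-d-\frac1\pi\int_0^\infty u^{-1/2}\,\mathcal G[S(u)+\Lambda(u,u/2)]\,{\rm d}u .
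\end{equation}

This constant can be evaluated by hand. The integrand is analytic for $|{\rm Im}\ln u|<\pi$, so the trapezoidal rule on the points $u=2^n$ has an error of order $\exp(-2\pi^2/\ln2)$. Let $s_1(u)$ and $s_2(u)$ be $-S(u)$ and $\Lambda(u,u/2)$, each multiplied by $(1+u)(1+u/2)/u$. The rule gives
\[
b=-d+\sum_{u=2^n}\Omega(u)\,[s_1(u)-s_2(u)],\qquad
\Omega(u)=\frac{\ln2}\pi\sum_{l\ge0}\frac{(2^lu)^{3/2}}{(1+2^lu)^2}.
\]
Table~\ref{t.1} lists the terms. To its left, $s_1\simeq0.64u$ and $s_2\simeq u^3$ as $u\to0$, and the terms add up to $0.05$. To its right, the weights add up to $0.16$, while $s_1\to0.733$ and $s_2\to0.865$. Altogether $\sum\Omega s_1\approx2.11$ and $\sum\Omega s_2\approx1.08$. Thus $b\approx0.64$, which is positive by a wide margin.

\begin{table}
\caption{Terms in the evaluation of $b$, from eqs.~(\ref{UV})--(\ref{Phi}).}
\label{t.1}
\begin{center}
\small
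\begin{tabular}{lccccccccccc}
$u$&1/8&1/4&1/2&1&2&4&8&16&32&64&128\\
\hline
$\Omega$&.495&.487&.470&.435&.380&.311&.240&.178&.130&.093&.066\\
$s_1$&.11&.24&.47&.73&.91&.96&.91&.85&.80&.77&.75\\
$s_2$&.00&.01&.04&.13&.31&.54&.73&.83&.87&.88&.88
\end{tabular}
\end{center}
\end{table}

Since $a$ and $b$ are positive and $F_1$ decreases strictly, eqs.~(\ref{F1}) and (\ref{main}) give $T/N\le\pi^2/8-c(p+1/\lambda)$ for all $p$, once $\lambda$ exceeds a constant $\lambda_0$. At $p=N^{-1/2}$ the deficit from $\pi^2/8$ is $O(N^{-1/2})$. The maximum must therefore have $p$ of order $N^{-1/2}$, and maximizing eq.~(\ref{main}) yields eq.~(\ref{pmax}).

Two qualifications are needed. First, we have not proved that $F_2(\lambda)<\pi^2/8$ on the bounded interval $\lambda\le\lambda_0$, which would make eq.~(\ref{pmax}) the maximum over all $p$. The simulations of ref.~\cite{Z} support this, since their peak moves to larger $pN$ as $N$ grows. In any case, the global maximum either obeys eq.~(\ref{pmax}) or has $p=O(1/N)$, so $0.57$ cannot be the asymptotic exponent. Second, eq.~(\ref{F1}) gives $F_1(1)\approx0.68$, whereas ref.~\cite{Z} quotes about $0.4$. If the walk is stopped as soon as it reaches site $N$, the exit flux also includes the shortcuts into that site. This multiplies $L(u)$ by $e^{-p[1-L(u/2)]}$ and gives $0.40$. A different stopping rule is thus a plausible explanation, although we cannot confirm it.

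In summary, we have obtained the limiting distribution of durations for biased diffusion on a directed small-world network, together with the first finite-size correction to the typical duration. The intermediate regime is a plateau at $T=\pi^2N/8$, extending over $N^{-1}\ll p\ll1$, on which $2t/N$ has density $(1+u)^{-2}$. The discreteness of the lattice lowers this plateau by an amount proportional to $p$, and the finite number of shortcuts lowers it by an amount proportional to $1/(pN)$. Their balance fixes $\gamma=1/2$.

The derivation also changes the interpretation of the long durations, which had been attributed to trapping in cycles \cite{Z}. Equation~(\ref{law}) contains no contribution from closed trails. Its tail comes from networks in which the exit is preceded by many origins and no target, so that the flux is halved repeatedly before it arrives. This mechanism relies on the shortcuts being directed, since for an unbiased walk on an undirected network the stationary weight of a site is fixed by its degree. It may therefore be relevant to other processes on directed small-world networks.

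\end{document}
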